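\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Algebraic solutions of $q$-Painlev\'e systems]
{Darboux transformations and the algebraic solutions of the
$q$-Painlev\'e systems of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{39A13, 39A36, 34M55}
\keywords{$q$-Painlev\'e equations, dressing chains, algebraic solutions}

\begin{abstract}
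We determine all algebraic solutions of the $q$-Painlev\'e system of type
$A_{n-1}^{(1)}$ of Kajiwara, Noumi and Yamada, for every $n$ and every $q$
which is not a root of unity. The cases $n=3,4$ are their fourth and fifth
$q$-Painlev\'e equations. Every such solution comes from one explicit family
by finitely many Darboux transformations.
\end{abstract}

\maketitle

\section{Introduction}
The $q$-Painlev\'e system of type $A^{(1)}_{n-1}$ is the system of difference
equations
\begin{equation}\label{KNY}
\ov{\varphi}_i=\alpha_i\,\varphi_{i+1}\frac{G_{i+2}}{G_i},\qquad
G_i=1+\varphi_i+\varphi_i\varphi_{i+1}+\cdots+\varphi_i\cdots\varphi_{i+n-2},
\end{equation}
where $n\geq2$, the indices are read modulo $n$, and the $\alpha_i$ are nonzero
constants. The bar denotes one step in time. The product
$t=\varphi_0\cdots\varphi_{n-1}$ serves as the independent variable, since
\begin{equation*}
\ov t=qt,\qquad q=\alpha_0\cdots\alpha_{n-1}.
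\end{equation*}
Kajiwara, Noumi and Yamada introduced these systems in \cite{KNY1,KNY2}. They
are often written in variables $a_i,f_i$ with $\alpha_i=a_i^2$ and
$\varphi_i=a_if_i$. For $n=3$ and $n=4$ they are $q$-analogues of the fourth
and fifth Painlev\'e equations, and in general they are $q$-analogues of the
differential systems of Noumi and Yamada \cite{NY}. We assume throughout that
$q$ is not a root of unity.

The rational solutions of the fourth and fifth Painlev\'e equations were
classified by Murata \cite{Mu} and by Kitaev, Law and McLeod \cite{KLM}. In
\cite{GGM}, G\'omez-Ullate, Grandati and Milson treated the differential systems
for all odd $n$, using the dressing chain of \cite{VS,A} and Oblomkov's theorem
on potentials without monodromy \cite{O}. For \eqref{KNY}, families of solutions
which are rational in a root of $t$ were constructed in \cite{KNY1,KNY3}, by
Masuda \cite{Ma} and by Tsuda \cite{T}. Nakazono and Nishioka \cite{NN} studied
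the classification problem for a more degenerate $q$-Painlev\'e equation. To our
knowledge, the problem of finding all algebraic solutions of \eqref{KNY} has
remained open, even for $n=3$ and $n=4$.

Here we solve it for all $n$. To describe the answer, define a doubly infinite
sequence by
\begin{equation}\label{b}
b_0=1,\qquad b_{i+1}=\alpha_ib_i,\qquad\text{so that}\quad b_{i+n}=qb_i.
\end{equation}
Call a family $(b_i)_{i\in I}$ an \emph{odd progression} of ratio $P$ if its set
of values has the form $\beta P^{\Z}$ and each value is taken an odd number of
times. When $n$ is odd, \eqref{KNY} has an algebraic solution if and only if
$(b_i)_{i\in\Z}$ is an odd progression, and the solution is then unique. When
$n$ is even, there is an algebraic solution if and only if $\Z$ splits into two
$n$-periodic sets on which $(b_i)$ gives odd progressions of the same ratio. In
both cases Theorem~\ref{main} puts the solutions in bijection with an explicit
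finite set, and its proof constructs them.

The argument rests on two facts about a second order linear $q$-difference
equation attached to a solution. The first is that its eigenvalues carry
multiplicities, which a Darboux transformation changes by exactly one. The
second is that the poles of its coefficient force a reflection symmetry, and
this symmetry bounds the multiplicities. The bound takes the place of Oblomkov's
theorem, and it is not affected by the extra singularities which occur for even
$n$. Some ideas are borrowed. That the closure of a rational dressing chain
restricts its singularities was observed in the differential case by Veselov
\cite{V}. Counting valuations along an orbit of the shift is van Hoeij's method
\cite{vH}. For odd $n$, our multiplicities are the cyclic Maya diagrams of
\cite{GGM}.

We understand algebraic solutions in the usual sense of difference fields, see
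Definition~\ref{alg}. Sequences obtained by interlacing several different
algebraic functions are not considered.

\section{Formal Darboux transformations}
In this section $p\in\C^*$ is not a root of unity. For $f$ in the field
$\K=\C((s^{-1}))$, which contains $\C(s)$, we write $\ov f(s)=f(ps)$ and
$\un f(s)=f(s/p)$. By a \emph{potential} we mean a nonzero $U\in\K$ which
vanishes at $s=\infty$. The linear equation
$\chi(p^2s)=\chi(ps)+zU(s)\chi(s)$ leads, for $\sigma=\ov\chi/\chi$, to the
Riccati equation
\begin{equation}\label{ric}
\sigma(\ov\sigma-1)=zU.
\end{equation}
A solution in $\K$ must take the value $1$ or $0$ at infinity. Iterating
\begin{equation}\label{iter}
\sigma=1+z\,\un U/\un\sigma\qquad\text{or}\qquad\sigma=zU/(\ov\sigma-1),
\end{equation}
we find exactly one solution of each kind. We denote them by $\sigma^+(U,z)$ and
$\sigma^-(U,z)$ respectively. Their coefficients are polynomials in $z$.

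\begin{definition}
The Darboux transform of a potential $U$ at $b\in\C^*$ is
\begin{equation}\label{darb}
\D_bU=b\,\ov\rho\,(\rho-1),\qquad\text{where}\quad\rho=\sigma^+(U,1/b).
\end{equation}
\end{definition}

Since $U=b\rho(\ov\rho-1)$, we have
\begin{equation}\label{lead}
\D_bU=\un U\;\ov\rho/\un\rho,\qquad 1-\rho=\sigma^-(\D_bU,1/b).
\end{equation}
Hence $\D_b$ is a bijection of the set of potentials, and $\D_b^{-1}$ is given
by formula \eqref{darb} with $\sigma^-$ in place of $\sigma^+$. It is also clear
that
\begin{equation}\label{scal}
\D_{ab}(aU)=a\,\D_bU,\qquad a\in\C^*.
\end{equation}

\begin{lemma}\label{comm}
Let $\rho=\sigma^+(U,1/b)$, $\tilde\rho=1-\rho$ and $\tilde U=\D_bU$. Then
\begin{equation}\label{trans}
\big(\sigma^\pm(U,z)-\rho\big)\big(\sigma^\pm(\tilde U,z)-\tilde\rho\big)
=(1-bz)\rho\tilde\rho.
\end{equation}
Moreover, the transformations $\D_b$, $b\in\C^*$, commute with each other.
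\end{lemma}

\begin{proof}
It is enough to prove \eqref{trans} for $z\neq0,1/b$. Then
$\sigma=\sigma^\pm(U,z)$ differs from $\rho$, and we may define $\tilde\sigma$
by $(\sigma-\rho)(\tilde\sigma-\tilde\rho)=(1-bz)\rho\tilde\rho$. This gives
\begin{equation}\label{tilde}
\tilde\sigma=\frac{(1-\rho)(\sigma-bz\rho)}{\sigma-\rho},\qquad
\tilde\sigma-1=-\rho\,\frac{(\sigma-1)-bz(\rho-1)}{\sigma-\rho}.
\end{equation}
We shift the second formula and insert $\ov\sigma-1=zU/\sigma$ and
$\ov\rho-1=U/(b\rho)$, to get
\begin{equation*}
\ov{\tilde\sigma}-1=-bz\,\ov\rho\;\frac{\sigma-\rho}{\sigma-bz\rho}.
\end{equation*}
Thus $\tilde\sigma(\ov{\tilde\sigma}-1)=z\tilde U$. If $\sigma(\infty)=0$, then
$\tilde\sigma(\infty)=0$ by \eqref{tilde}. If $\sigma(\infty)=1$, then
$\sigma-\rho\sim(z-1/b)\un U$ and $1-\rho\sim-\un U/b$, so that
$\tilde\sigma(\infty)=1$. This proves \eqref{trans}.

Now take $z=1/b'$ with $b'\neq b$, and $\sigma=\sigma^+(U,z)$. From
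\eqref{tilde},
\begin{equation*}
\D_{b'}\D_bU=b'\,\ov{\tilde\sigma}\,(\tilde\sigma-1)
=\frac{U}{bb'}\,
\frac{(b'\ov\sigma-b\ov\rho)\big(b'(\sigma-1)-b(\rho-1)\big)}
{(\ov\sigma-\ov\rho)(\sigma-\rho)}.
\end{equation*}
The right-hand side is symmetric in $(b,\rho)$ and $(b',\sigma)$.
\end{proof}

We can therefore put $\D^\xi=\prod_b\D_b^{\,\xi(b)}$ for any function
$\xi:\C^*\to\Z$ of finite support. The characteristic function of the point $b$
will be written $\one_b$.

\begin{lemma}\label{uniq}
Let $q\in\C^*$ and suppose that $k=\sum_b\xi(b)$ is not zero. Two potentials
which solve $\D^\xi U=qU$ and have the same leading term are equal.
\end{lemma}

\begin{proof}
Let $U,U'$ be potentials with $U'/U=1+\gamma s^{-j}+\cdots$, where $j\geq1$ and
$\gamma\neq0$. By \eqref{iter}, the series $\sigma^+(U,1/b)$ and
$\sigma^+(U',1/b)$ differ by $O(s^{-j-1})$. Then \eqref{lead} gives
\begin{equation*}
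\D_bU'/\D_bU=1+\gamma p^js^{-j}+\cdots.
\end{equation*}
Also by \eqref{lead}, the leading terms of $U$ and $\D_bU$ determine each other.
So $\D_b^{-1}$ multiplies $\gamma$ by $p^{-j}$, and $\D^\xi$ multiplies it by
$p^{jk}$. If both potentials solved the equation, we would have $p^{jk}=1$,
which is excluded.
\end{proof}

\begin{definition}
Let $U\in\C(s)$ be a potential and let $b\in\C^*$. Expand
\begin{equation*}
\sigma^\pm(U,z)=\sum_{r\geq0}\sigma^\pm_r\,(z-1/b)^r,\qquad\sigma_r^\pm\in\K.
\end{equation*}
The multiplicity $\mu_U^\pm(b)$ is the least $r$ for which
$\sigma_r^\pm\notin\C(s)$. It is $\infty$ if there is no such $r$.
\end{definition}

\begin{proposition}\label{step}
Let $U\in\C(s)$ be a potential and let $\eps=\pm1$. If $\mu_U^{\eps}(b)\geq1$,
then $\tilde U=\D_b^{\,\eps}U$ is rational, and
\begin{equation*}
\mu^+_{\tilde U}=\mu^+_U-\eps\one_b,\qquad\mu^-_{\tilde U}=\mu^-_U+\eps\one_b.
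\end{equation*}
\end{proposition}

\begin{proof}
The hypothesis says that $\rho=\sigma^\eps(U,1/b)$ is rational. Then so are
$\tilde U$ and $1-\rho=\sigma^{-\eps}(\tilde U,1/b)$. Exchanging $U$ and
$\tilde U$ if necessary, we may assume $\eps=1$.

If the product of two elements of $\K[[z-z_0]]$ is a unit of
$\C(s)[[z-z_0]]$, then their coefficients are rational up to the same order. For
$z_0\neq1/b$, this applies directly to \eqref{trans}. For $z_0=1/b$, it applies
after division by $1-bz$. This polynomial divides the first factor in
\eqref{trans} for the sign $+$, and the second factor for the sign $-$. The two
formulas follow.
\end{proof}

\section{The dressing chain of an algebraic solution}
\begin{definition}\label{alg}
An algebraic solution of \eqref{KNY} is a field
$\C(\varphi_0,\ldots,\varphi_{n-1})$, of finite degree over $\C(t)$, with a
$\C$-automorphism $f\mapsto\ov f$, such that all $\varphi_i$ and $G_i$ are
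nonzero and \eqref{KNY} holds. We identify two solutions if an isomorphism of
their fields over $\C$ matches the $\varphi_i$.
\end{definition}

Our aim in this section is to attach rational potentials to such a solution and
to bound their multiplicities. Put
\begin{equation*}
E_i=\frac{G_i}{1-t},\qquad\rho_i=1-E_i.
\end{equation*}
The identity $G_i-\varphi_iG_{i+1}=1-t$ and the system \eqref{KNY} become
\begin{equation}\label{E}
E_i-1=\varphi_iE_{i+1},\qquad b_i\ov\varphi_iE_i=b_{i+1}(E_{i+1}-1).
\end{equation}
In particular $\rho_i\neq0,1$. Multiplying the second equation by
$\ov E_{i+1}$, we arrive at
\begin{equation}\label{chain}
b_i\,\ov\rho_i(\rho_i-1)=b_{i+1}\,\rho_{i+1}(\ov\rho_{i+1}-1),\qquad
\rho_{i+n}=\rho_i.
\end{equation}
This is a closed dressing chain of discrete Volterra type, compare \cite{SZ}.
With
\begin{equation*}
U_i=b_i\,\rho_i(\ov\rho_i-1),\qquad h_i=\frac{\rho_i}{\rho_i-1},
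\end{equation*}
we have
\begin{equation}\label{Uh}
U_{i+1}=U_i\,\ov h_i/h_i,\qquad U_{i+n}=qU_i,\qquad t=h_0\cdots h_{n-1}.
\end{equation}

Conversely, let $\rho_i\neq0,1$ solve \eqref{chain}, and put $E_i=1-\rho_i$ and
\begin{equation}\label{back}
\varphi_i=\frac{\rho_i}{\rho_{i+1}-1}.
\end{equation}
Then \eqref{E} and \eqref{Uh} hold, so $\ov t=qt$ and $t\neq1$. Iterating the
first equation in \eqref{E} gives $E_i=G_i+tE_i$. Hence $G_i=(1-t)E_i\neq0$, and
\eqref{KNY} follows from \eqref{E}.

\begin{lemma}\label{normal}
The field of an algebraic solution is $\C(s)$, where $t=s^k$, $k\geq1$,
$\ov s=ps$ and $p^k=q$. Every $U_i$ has simple zeros at $0$ and $\infty$. There
are signs $\eps_i=\eps_{i+n}$ such that
\begin{equation}\label{signs}
\rho_i=\sigma^{\eps_i}(U_i,1/b_i),\qquad U_{i+1}=\D_{b_i}^{\,\eps_i}U_i,\qquad
k=\eps_0+\cdots+\eps_{n-1}.
\end{equation}
The pair $(p,\eps)$ determines the solution.
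\end{lemma}

\begin{proof}
The branch points over the $t$-line form a finite set which is invariant under
$t\mapsto qt$. So they lie in $\{0,\infty\}$, and the field is $\C(s)$ with
$s^k=t$. Necessarily $\ov s=ps$ with $p^k=q$.

The function $U_i$ vanishes at infinity exactly when
$\rho_i(\infty)\in\{0,1\}$, that is, when $h_i$ has a zero or a pole there.
Since $t$ has a pole, this happens for some $i$. By \eqref{Uh}, all the $U_i$
then vanish at infinity, to the same order $d\geq1$. This defines the signs
$\eps_i$ and gives the first two formulas in \eqref{signs}. Moreover, $h_i$
grows like $s^{\eps_id}$, so $k=d(\eps_0+\cdots+\eps_{n-1})$.

Thus $\D^\xi U_0=qU_0$ with $\xi=\sum_{i=0}^{n-1}\eps_i\one_{b_i}$, and
Lemma~\ref{uniq} applies. If $\omega^d=1$, then $U_0(\omega s)$ solves the same
equation and has the same leading term. It is therefore equal to $U_0(s)$. By
\eqref{signs} and \eqref{back}, all $\varphi_i$ lie in $\C(s^d)$. As they
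generate $\C(s)$, we get $d=1$. The same reasoning with $1/s$ and $1/p$ in place
of $s$ and $p$ shows that the $U_i$ have a simple zero at $0$.

Finally, take two solutions with the same $(p,\eps)$. After a substitution
$s\mapsto\omega s$ with $\omega\in\C^*$ in one of them, their potentials $U_0$
have the same leading term. By Lemma~\ref{uniq}, \eqref{signs} and \eqref{back},
the solutions coincide.
\end{proof}

We turn to the zeros and poles in $\C^*$. An \emph{orbit} is a set
$O=s_*p^{\Z}$ with $s_*\in\C^*$. For a nonzero $R\in\C(s)$, let $\nu_O(R)$ be
the sum of the orders of $R$ at the points of $O$. If $R^{(0)}$ and
$R^{(\infty)}$ are the leading coefficients of $R$ at $0$ and $\infty$, then
factoring $R$ gives
\begin{equation}\label{prod}
R^{(0)}/R^{(\infty)}\in p^{\Z}\prod_O(-s_O)^{\nu_O(R)},
\end{equation}
where $s_O$ is any point of $O$.

The equations \eqref{E} are equivalent to $\ov B_iL_i=L_{i+1}B_i$, where
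\begin{equation*}
L_i=\begin{pmatrix}1&E_i\\ b_i(E_i-1)z&0\end{pmatrix},\qquad
B_i=\begin{pmatrix}1&1\\ b_i\varphi_iz&\varphi_i\end{pmatrix}.
\end{equation*}
We fix the index $0$ and write $L=L_0$, $E=E_0$, $F=b_0(E_0-1)$ and $U=U_0$, so
that $U=\ov EF$. The matrix $A=B_{n-1}\cdots B_0$ satisfies
$A(z,ps)L(z,s)=L(qz,s)A(z,s)$, and $A(0,s)$ has eigenvalues $1$ and $t$. For
\begin{equation*}
M_j(z,s)=L(z,p^{j-1}s)L(z,p^{j-2}s)\cdots L(z,p^{-j}s)
\end{equation*}
we deduce that
\begin{equation}\label{inter}
A(z,p^js)M_j(z,s)=M_j(qz,s)A(z,p^{-j}s).
\end{equation}

We study $M_j$ near a point $s_*$ of an orbit $O$, with local parameter
$\eta=s-s_*$. We always take $j$ so large that none of the rational functions
involved has a zero or a pole at $p^ls_*$ for $|l|\geq j$. Grouping the factors
in pairs, one sees that $M_j$ has degree at most $j$ in $z$, and that the
coefficient of $z^j$ is lower triangular. In addition,
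\begin{equation}\label{M0}
M_j(0,s)=\begin{pmatrix}1&E(p^{-j}s)\\0&0\end{pmatrix},\qquad
\det M_j=z^{2j}\eta^{\nu_O(U)}\cdot(\text{a unit at }s_*).
\end{equation}

\begin{lemma}\label{orbit}
Every orbit $O$ is of one of the following two kinds.

i) (Regular orbit.) $M_j$ has no pole at $s_*\in O$, and $\nu_O(U)\geq0$.

ii) (Polar orbit.) There is a point $s_*\in O$ with $t(s_*)=1$. At this point
$M_j$ has a simple pole with residue $z^jC_j$, where $C_j$ is a constant
invertible lower triangular matrix. Moreover $\nu_O(U)=-2$ and
\begin{equation}\label{refl}
U(s)=U\Big(\frac{s_*^2}{ps}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $e\geq0$ be the order of the pole of $M_j$ at $s_*$. Lengthening the product
only adds regular factors whose determinants at $s_*$ are nonzero polynomials in
$z$. Hence $e$ depends only on $O$. If $e=0$, then i) holds by \eqref{M0}.

Assume $e>0$, and let $z^mC$ be the term of lowest degree in $z$ of
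$(\eta^eM_j)|_{s=s_*}$. We have $1\leq m\leq j$ by \eqref{M0}. From
\eqref{inter},
\begin{equation*}
A(0,p^js_*)\,C=q^m\,C\,A(0,p^{-j}s_*).
\end{equation*}
Since $C\neq0$, the spectra $\{1,q^jt(s_*)\}$ and $\{q^m,q^{m-j}t(s_*)\}$ must
meet. As $m\neq0,2j$, this means that
\begin{equation}\label{res}
t(s_*)=q^{\pm(j-m)}.
\end{equation}
So we can move $s_*$ within $O$ to achieve $t(s_*)=1$. For this point and all
large $j$, \eqref{res} forces $m=j$. Thus
\begin{equation*}
(\eta^eM_j)|_{s=s_*}=z^jC_j,\qquad
C_j=\begin{pmatrix}u_j&0\\v_j&w_j\end{pmatrix}\neq0.
\end{equation*}

Write $f[l]=f(p^ls_*)$. The relation $zC_{j+1}=L[j]\,C_j\,L[-j-1]$ reads
\begin{align*}
u_j+E[j]v_j&=0,& u_{j+1}&=E[j]F[-j-1]w_j,\\
v_{j+1}&=F[j]u_j,& w_{j+1}&=F[j]E[-j-1]u_j.
\end{align*}
The two equations on the left give $u_{j+1}=-U[j]u_j$, and the two on the right
give $u_{j+2}=U[j]U[-j-2]u_j$. The three entries $u_{j+1},v_{j+1},w_{j+1}$ are
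thus obtained from $u_j$ by multiplication by nonzero numbers. So $u_j\neq0$,
and $C_{j+1}$ is invertible. It also follows that $U[j+1]=U[-j-2]$ for all large
$j$. Since $U$ is rational, this proves \eqref{refl}. By \eqref{M0},
$\nu_O(U)=-2e$.

It remains to exclude $e\geq2$. In that case
$\eta^eM_j=z^jC_j+\eta N(z)+O(\eta^2)$ with $N(0)=0$. The coefficient of $\eta$
in \eqref{inter}, multiplied by $\eta^e$, shows that
\begin{equation*}
A(z,p^js_*)N(z)\equiv N(qz)A(z,p^{-j}s_*)\pmod{z^j}.
\end{equation*}
By the argument which led to \eqref{res}, $N$ has no term of degree less than
$j$. Hence $\eta^eM_j$ is, modulo $\eta^2$, equal to $z^j$ times an invertible
matrix independent of $z$. By \eqref{inter}, the matrices $A(0,p^js)$ and
$q^jA(0,p^{-j}s)$ are then conjugate modulo $\eta^2$. Their traces give
$(q^j-1)(t-1)\equiv0$ modulo $\eta^2$. This is false, because $t-1=s^k-1$ has a
simple zero at $s_*$.
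\end{proof}

For $\beta_1,\beta_2\in\C^*$, we introduce the counting function
\begin{equation}\label{c}
c(b)=\#\{(r,m)\in\{1,2\}\times\Z:\ b=\beta_rp^{2m}\},
\end{equation}
where we always require $\beta_2=p\beta_1$ if $k$ is odd. With this convention,
\begin{equation}\label{mass}
c(qb)=c(b),\qquad\sum_{b\in\C^*/q^{\Z}}c(b)=k.
\end{equation}

\begin{theorem}\label{bound}
For each potential $U_i$ of an algebraic solution, there is a function $c$ of
the form \eqref{c} such that $\mu^+_{U_i}\leq c$.
\end{theorem}

\begin{proof}
By the cyclic symmetry of \eqref{KNY} and by \eqref{scal}, we may take $i=0$.
Since $U$ has simple zeros at $0$ and $\infty$, we have $\sum_O\nu_O(U)=-2$. So
there is a polar orbit. Multiplying $s$ by a $k$-th root of unity, we may assume
that its distinguished point is $1$. If $s_*$ is the distinguished point of
another polar orbit, the two reflections \eqref{refl} give $U(s)=U(s_*^2s)$. The
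simple zero at $0$ then forces $s_*=-1$. There are thus two cases.

\smallskip
(I) The only polar orbit is that of $1$, and $\nu_O(U)=0$ on all regular orbits.

(II) The polar orbits are those of $1$ and $-1$, and $k$ is even because
$t(-1)=1$. The numbers $\nu_O(U)$ on the regular orbits add up to $2$. Let
$a_1,a_2$ represent the orbits which contribute, with $a_1=a_2$ if there is only
one. By \eqref{refl}, $U^{(0)}/U^{(\infty)}=p$. Hence $a_1a_2\in p^{\Z}$ by
\eqref{prod}.
\smallskip

Let $z_0=1/b$ and let $\mu$ be an integer with $1\leq\mu\leq\mu_U^+(b)$. We put
$\delta=z-z_0$ and compute modulo $\delta^\mu$. Then $\sigma=\sigma^+(U,z)$ has
rational coefficients. We write $\sigma_0$ for its value at $\delta=0$. The
vector $\Psi=(1,(\sigma-1)/E)^T$ satisfies $L\Psi=\sigma\ov\Psi$, so that
\begin{equation}\label{Lam}
M_j\,\Psi(p^{-j}s)=\Lambda\,\Psi(p^js),\qquad
\Lambda=\prod_{l=-j}^{j-1}\sigma(p^ls).
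\end{equation}
Take the first component of \eqref{Lam}, before and after multiplying it by the
adjugate of $M_j$. By Lemma~\ref{orbit}, the following functions have no pole at
$s_*$:
\begin{equation}\label{reg}
\begin{aligned}
&\Lambda\ \text{ and }\ \eta^{\nu_O(U)}\Lambda^{-1}
&&\text{on a regular orbit},\\
&\eta\Lambda\ \text{ and }\ (\eta\Lambda)^{-1}
&&\text{on a polar orbit}.
\end{aligned}
\end{equation}
On a polar orbit we also get
\begin{equation}\label{val}
(\eta\Lambda)|_{s=s_*}=z^ju_j.
\end{equation}
In particular, $0\leq\nu_O(\sigma_0)\leq\nu_O(U)$ on regular orbits, and
$\nu_O(\sigma_0)=-1$ on polar ones.

By \eqref{ric}, $\sigma_0(0)$ is $0$ or $1$. Suppose it is $1$. Then
$\sum_O\nu_O(\sigma_0)=0$. This is possible only in case (II), with
$\nu_O(\sigma_0)=\nu_O(U)$ on all regular orbits. Formula \eqref{prod} then
gives $-a_1a_2\in p^{\Z}$, whence $-1\in p^{\Z}$, a contradiction. Therefore
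\begin{equation}\label{zero}
\sigma_0=-z_0U^{(0)}s+O(s^2)\ \text{ at }s=0,\qquad\sum_O\nu_O(\sigma_0)=-1.
\end{equation}
In case (I), all the numbers $\nu_O(\sigma_0)$ are determined. In case (II),
exactly one regular orbit has $\nu_O(\sigma_0)=1$, and it is the orbit of $a_1$
or of $a_2$.

We now locate $z_0$. Let $\sigma_0'$ be a second such rational solution,
belonging to $z_0'$, with $\nu_O(\sigma_0')=\nu_O(\sigma_0)$ for all $O$. Then
there is a rational function $\phi$, finite and nonzero at infinity, such that
$\sigma_0'/\sigma_0$ and $\ov\phi/\phi$ have the same divisor on $\C^*$. Both
quotients take the value $1$ at infinity, so they are equal. If $m$ is the order
of $\phi$ at $0$, then \eqref{zero} gives $z_0'/z_0=p^m$. In case (II),
\eqref{val} shows further that
\begin{equation*}
\phi(p^js_*)/\phi(p^{-j}s_*)=(z_0'/z_0)^j=p^{mj},\qquad s_*=\pm1,
\end{equation*}
for all large $j$. Hence $\phi(s)=(s/s_*)^m\phi(1/s)$ for both values of $s_*$,
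and $m$ is even. Consequently, the support of $\mu_U^+$ lies in one coset of
$p^{\Z}$ in case (I). In case (II) it lies in two cosets of $p^{2\Z}$, and in a
single one if $a_1=a_2$.

To finish, it suffices to show that $\mu\leq2$, and that $\mu=2$ occurs only in
case (II) with $a_1=a_2$. Let $\mu\geq2$ and write
$\sigma=\sigma_0(1+\delta\ell+\cdots)$. Then $\ell(\infty)=0$, and \eqref{ric}
gives
\begin{equation*}
\ell+\frac{\ov\sigma_0}{\ov\sigma_0-1}\,\ov\ell=\frac1{z_0}.
\end{equation*}
Since $\sigma_0(0)=0$, it follows that $\ell(0)=1/z_0$. So the residues of
$\ell\,ds/s$ in $\C^*$ have a nonzero sum. The form $ds/s$ is invariant under
the shift, and there is therefore an orbit $O$ for which
$X_1=\sum_{l=-j}^{j-1}\ell(p^ls)$ has a pole at $s_*$. With
$\Lambda_0=\Lambda|_{\delta=0}$, we have
\begin{equation*}
\frac{\Lambda}{\Lambda_0}=1+\delta X_1+\delta^2X_2+\cdots,\qquad
\frac{\Lambda_0}{\Lambda}=1-\delta X_1+\delta^2(X_1^2-X_2)+\cdots.
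\end{equation*}
By \eqref{reg}, the orbit $O$ is regular, and these two expressions have poles
of order at most $\nu_O(\sigma_0)$ and $\nu_O(U)-\nu_O(\sigma_0)$ respectively.
Both numbers must be positive. So $\nu_O(U)=2$, which means case (II) with
$a_1=a_2$, and both numbers equal $1$. If $\mu\geq3$, then $X_2$ and
$X_1^2-X_2$ have at most simple poles. So does $X_1^2$, which is impossible
because $X_1$ has a pole.
\end{proof}

\section{Seed potentials and the classification}
Let $p$ be as in Section 2, and fix a square root $r$ of $p$. For
$x,y\in\C^*$, consider the potential
\begin{equation}\label{W}
W_{x,y}=-\frac{s\,(rxs-y)(rys-x)}{r\,(s^2-1)(p^2s^2-1)}.
\end{equation}
It is symmetric in $x,y$ and homogeneous of degree two in $(x,y)$. The function
\begin{equation*}
\rho=\frac{s\,(rxs-y)}{rx\,(s^2-1)},\qquad\text{for which}\quad
\rho-1=\frac{rx-ys}{rx\,(s^2-1)},
\end{equation*}
satisfies $x^2\rho(\ov\rho-1)=W_{x,y}$ and $x^2\ov\rho(\rho-1)=W_{px,y}$. Thus
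$\sigma^+(W_{x,y},x^{-2})=\rho$ is rational, and by symmetry
\begin{equation}\label{ladder}
\D_{x^2}W_{x,y}=W_{px,y},\qquad\D_{y^2}W_{x,y}=W_{x,py}.
\end{equation}

Let $q=p^k$ with $k\geq1$, and let $c$ be as in \eqref{c}. Choose $x,y$ with
$x^2=\beta_1$ and $y^2=\beta_2$, taking $y=rx$ if $k$ is odd. We write
$W=W_{x,y}$. We also write $c=c^++c^-$, where $c^+$ counts the pairs in
\eqref{c} with $m\geq0$ and $c^-$ counts those with $m<0$.

\begin{proposition}\label{seed}
i) If $\xi$ has finite support and $-c^-\leq\xi\leq c^+$, then $V=\D^\xi W$ is
rational, and $\mu_V^\pm\geq c^\pm\mp\xi$.

ii) We have $qW=\D^\theta W$, where $\theta(b)=c^+(b)-c^+(b/q)$.
\end{proposition}

\begin{proof}
i) Apply Proposition~\ref{step} to the steps \eqref{ladder} which lead from $W$
to $W_{p^jx,p^jy}$ and to $W_{p^{-j}x,p^{-j}y}$. The multiplicities of the final
potentials are nonnegative. Letting $j$ grow, we obtain $\mu_W^\pm\geq c^\pm$.
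The assertion follows from Proposition~\ref{step}, by induction on
$\sum_b|\xi(b)|$.

ii) By homogeneity, $qW=W_{r^kx,r^ky}$. For even $k$, this is
$W_{p^{k/2}x,\,p^{k/2}y}$. For odd $k$, it is
$W_{p^{(k+1)/2}x,\,p^{(k-1)/2}y}$, because $y=rx$ and $W$ is symmetric. In both
cases \eqref{ladder} gives the result.
\end{proof}

We return to the system \eqref{KNY} and the sequence \eqref{b}. Note that this
sequence takes each value at most $n$ times.

\begin{definition}\label{adm}
Let $\eps=(\eps_i)$ be an $n$-periodic sequence of signs with
$k=\eps_0+\cdots+\eps_{n-1}>0$, and let $p^k=q$. Put
\begin{equation*}
S_i(b)=\sum_{j\geq i,\ b_j=b}\eps_j.
\end{equation*}
The pair $(p,\eps)$ is admissible if there is a function $c$ of the form
\eqref{c} such that
\begin{equation}\label{ineq}
0\leq S_i(b)\leq c(b)\qquad\text{for all }i\in\Z,\ b\in\C^*.
\end{equation}
\end{definition}

For fixed $b$, the number $S_i(b)$ vanishes for large $i$, and it takes a
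constant value $S(b)$ for large $-i$. We have $S_{i+n}(qb)=S_i(b)$. Hence $S$ is
invariant under $b\mapsto qb$, and its sum over $\C^*/q^{\Z}$ is $k$. Comparing
with \eqref{mass}, we see that for any $c$ of the form \eqref{c},
\begin{equation}\label{tight}
S\leq c\quad\text{implies}\quad S=c.
\end{equ�ation}

\begin{theorem}\label{main}
Let $n\geq2$ and suppose that $q$ is not a root of unity. The assignment of
Lemma~\ref{normal} is a bijection from the algebraic solutions of \eqref{KNY}
onto the admissible pairs $(p,\eps)$. Up to a rescaling of $s$, the solution
which belongs to an admissible pair is given by
\begin{equation}\label{sol}
\varphi_i=\frac{\rho_i}{\rho_{i+1}-1},\qquad
\rho_i=\sigma^{\eps_i}(U_i,1/b_i),\qquad U_i=\D^{\,c^+-S_i}\,W.
\end{equation}
\end{theorem}

\begin{proof}
The assignment is injective by Lemma~\ref{normal}. Let us show that the pair of
an algebraic solution is admissible. The functions $m_i=\mu^+_{U_i}$ are finite
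by Theorem~\ref{bound}. By Proposition~\ref{step} and \eqref{Uh},
\begin{equation}\label{mi}
m_{i+1}=m_i-\eps_i\one_{b_i},\qquad m_{i+n}(qb)=m_i(b).
\end{equation}
It follows that $m_i=S_i+m_\infty$, where $m_\infty\geq0$ does not depend on
$i$. Let $c_i$ be the bound for $m_i$ given by Theorem~\ref{bound}. For fixed
$i,b$ and large $j$,
\begin{equation*}
S(b)+m_\infty(b)=m_{i-nj}(b)=m_i(q^jb)\leq c_i(q^jb)=c_i(b).
\end{equation*}
By \eqref{tight}, every $c_i$ equals $S$, and $m_\infty=0$. So $S_i=m_i$, and
\eqref{ineq} holds.

Conversely, let $(p,\eps)$ be admissible, and put $\xi_i=c^+-S_i$. Both terms
are supported on finitely many cosets of $q^{\Z}$. At $q^jb$ they both vanish
for large $-j$, and they both equal $c(b)$ for large $j$, by \eqref{tight}. So
$\xi_i$ has finite support, and $-c^-\leq\xi_i\leq c^+$ by \eqref{ineq}.
Proposition~\ref{seed} shows that $U_i=\D^{\xi_i}W$ is rational, with
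\begin{equation*}
\mu^+_{U_i}\geq S_i,\qquad\mu^-_{U_i}\geq c-S_i.
\end{equation*}
Since $S_i=S_{i+1}+\eps_i\one_{b_i}$, the inequalities \eqref{ineq} for $i+1$
give $\mu_{U_i}^{\eps_i}(b_i)\geq1$. Hence the functions $\rho_i$ in \eqref{sol}
are rational, and $U_{i+1}=\D_{b_i}^{\,\eps_i}U_i$. Furthermore,
$\xi_{i+n}(b)=\xi_i(b/q)+\theta(b)$. By Proposition~\ref{seed} and \eqref{scal},
\begin{equation*}
U_{i+n}=\D^{\,\xi_i(\cdot/q)}(qW)=qU_i,
\end{equation*}
so that $\rho_{i+n}=\rho_i$. The $\rho_i$ therefore solve \eqref{chain}, and the
$\varphi_i$ solve \eqref{KNY}.

By \eqref{lead}, each $U_i$ has a simple zero at infinity, as $W$ does. So $h_i$
grows like $s^{\eps_i}$. The relation $\ov t=p^kt$ makes $t$ a constant multiple
of $s^k$, and we rescale $s$ to have $t=s^k$. The field generated by the
$\varphi_i$ contains $s^k$, so it is $\C(s^d)$ for some $d$. It also contains
$h_0$, so $d=1$. The pair of this solution is thus $(p,\eps)$.
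\end{proof}

We can now derive the criterion stated in the introduction.

\begin{corollary}\label{crit}
The system \eqref{KNY} has finitely many algebraic solutions.

i) For odd $n$, there is one if and only if $(b_i)_{i\in\Z}$ is an odd
progression. It is then unique.

ii) For even $n$, there is one if and only if $\Z$ is the disjoint union of two
$n$-periodic sets $I_1,I_2$, such that $(b_i)_{i\in I_1}$ and
$(b_i)_{i\in I_2}$ are odd progressions of the same ratio.
\end{corollary}

\begin{proof}
There are finitely many pairs $(p,\eps)$, and $k\equiv n\pmod2$ for each of
them. For an admissible pair, $S_i(b)$ moves from $c(b)$ to $0$ as $i$
increases. It makes one unit step for each $i$ with $b_i=b$, and it stays
between $0$ and $c(b)$.

i) Here $c$ is the characteristic function of $\beta_1p^{\Z}$. Admissibility
thus means that $(b_i)$ is an odd progression of ratio $p$, and that the signs
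along the occurrences of each value are $+,-,+,\ldots,+$. Given an odd
progression, this rule determines an $n$-periodic $\eps$. The ratio $p$ is
determined by the condition that $q=p^k$ with $k>0$, and the signs in one period
then add up to $k$.

ii) Take an admissible pair. If $\beta_1/\beta_2\notin p^{2\Z}$, let $I_1$ and
$I_2$ consist of the $i$ with $b_i\in\beta_1p^{2\Z}$ and
$b_i\in\beta_2p^{2\Z}$ respectively. Otherwise, put $i$ in $I_1$ or in $I_2$
according as $\{S_i(b_i),S_{i+1}(b_i)\}$ is $\{0,1\}$ or $\{1,2\}$. In both
cases we get two odd progressions of ratio $p^2$. Conversely, given $I_1$ and
$I_2$, choose the common ratio $P$ so that $q=P^l$ with $l>0$. Assign
alternating signs within each of the two sets, as in i). Then $k=2l$, and either
square root $p$ of $P$ gives an admissible pair.
\end{proof}

For the fourth $q$-Painlev\'e equation ($n=3$), the corollary leaves exactly two
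possibilities. Either all $\alpha_i$ are powers of $q$, and the solution is
rational in $t$. Or $\alpha_i=p^{m_i}$, where $p^3=q$ and the integers $m_i$ are
prime to $3$, and the solution is rational in $t^{1/3}$. The simplest instances
are $\varphi=(t,-1,-1)$ for $\alpha=(q,1,1)$, and $\varphi_i=t^{1/3}$ for
$\alpha_i=p$.

For the fifth $q$-Painlev\'e equation ($n=4$), there are again two
possibilities. Either three of the numbers $b_0,\ldots,b_3$ lie in one coset of
$q^{\Z}$, which gives solutions rational in $t^{1/2}$. Or these numbers fall
into two pairs whose quotients both lie in $Pq^{\Z}$, for one square root $P$ of
$q$, which gives solutions rational in $t^{1/4}$. For all other parameters these
two equations have no algebraic solution.

\begin{thebibliography}{99}

\bibitem{A} V.~E.~Adler, \emph{Nonlinear chains and Painlev\'e equations},
Physica D \textbf{73} (1994), 335--351.

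\bibitem{GGM} D.~G\'omez-Ullate, Y.~Grandati and R.~Milson, \emph{Complete
classification of rational solutions of $A_{2n}$-Painlev\'e systems},
Adv. Math. \textbf{385} (2021), 107770.

\bibitem{vH} M.~van Hoeij, \emph{Finite singularities and hypergeometric
solutions of linear recurrence equations}, J. Pure Appl. Algebra \textbf{139}
(1999), 109--131.

\bibitem{KNY1} K.~Kajiwara, M.~Noumi and Y.~Yamada, \emph{A study on the fourth
$q$-Painlev\'e equation}, J. Phys. A \textbf{34} (2001), 8563--8581.

\bibitem{KNY2} K.~Kajiwara, M.~Noumi and Y.~Yamada, \emph{Discrete dynamical
systems with $W(A_{m-1}^{(1)}\times A_{n-1}^{(1)})$ symmetry}, Lett. Math.
Phys. \textbf{60} (2002), 211--219.

\bibitem{KNY3} K.~Kajiwara, M.~Noumi and Y.~Yamada, \emph{$q$-Painlev\'e systems
arising from $q$-KP hierarchy}, Lett. Math. Phys. \textbf{62} (2002), 259--268.

\bibitem{KLM} A.~V.~Kitaev, C.~K.~Law and J.~B.~McLeod, \emph{Rational solutions
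of the fifth Painlev\'e equation}, Differential Integral Equations \textbf{7}
(1994), 967--1000.

\bibitem{Ma} T.~Masuda, \emph{On the rational solutions of $q$-Painlev\'e V
equation}, Nagoya Math. J. \textbf{169} (2003), 119--143.

\bibitem{Mu} Y.~Murata, \emph{Rational solutions of the second and the fourth
Painlev\'e equations}, Funkcial. Ekvac. \textbf{28} (1985), 1--32.

\bibitem{NN} N.~Nakazono and S.~Nishioka, \emph{Solutions to a $q$-analog of the
Painlev\'e III equation of type $D_7^{(1)}$}, Funkcial. Ekvac. \textbf{56}
(2013), 415--439.

\bibitem{NY} M.~Noumi and Y.~Yamada, \emph{Higher order Painlev\'e equations of
type $A_l^{(1)}$}, Funkcial. Ekvac. \textbf{41} (1998), 483--503.

\bibitem{O} A.~A.~Oblomkov, \emph{Monodromy-free Schr\"odinger operators with
quadratically increasing potentials}, Theoret. and Math. Phys. \textbf{121}
(1999), 1574--1584.

\bibitem{SZ} V.~Spiridonov and A.~Zhedanov, \emph{Discrete-time Volterra chain
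and classical orthogonal polynomials}, J. Phys. A \textbf{30} (1997),
8727--8737.

\bibitem{T} T.~Tsuda, \emph{Universal characters and $q$-Painlev\'e systems},
Comm. Math. Phys. \textbf{260} (2005), 59--73.

\bibitem{V} A.~P.~Veselov, \emph{On Stieltjes relations, Painlev\'e-IV hierarchy
and complex monodromy}, J. Phys. A \textbf{34} (2001), 3511--3519.

\bibitem{VS} A.~P.~Veselov and A.~B.~Shabat, \emph{Dressing chains and the
spectral theory of the Schr\"odinger operator}, Funct. Anal. Appl. \textbf{27}
(1993), 81--96.

\end{thebibliography}

\end{document}
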